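# Non-uniqueness below the energy space for the periodic Majda–Biello system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known critical indices for the periodic Majda–Biello system are thresholds for smoothness of the solution map. We ask whether the Cauchy problem itself breaks down below them. In the exactly resonant cases it does: for every $s<1$, a dense set of $H^s$ data has a continuum of solutions. These solutions are strong limits of smooth solutions, conserve the $L^2$ norm, and are Hölder continuous of every order below one for a short time. For almost every dispersion coefficient it does not: the system is globally well-posed for $s>2/5$, below the critical index $1/2$.

## 1. Results

Consider real solutions $w=(u,v)$ of
$$u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1}$$
with $\alpha\in(0,4]\setminus\{1\}$. Let $\mathcal H^s_\beta$ be the set of pairs in $H^s\times H^s$ for which $u$ has mean $\beta$. Put
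$$R_\alpha=\sqrt{12/\alpha-3},\qquad c_{1}=\tfrac12+\tfrac16R_\alpha,\qquad c_{2}=\tfrac12-\tfrac16R_\alpha .$$

### Previous results

For $\beta=0$, Oh [1] proved local well-posedness for $s\ge1$, and for $s>1/2$ for almost every $\alpha$. He showed that the threshold for a $C^3$ solution map is $1$ if $R_\alpha\in\mathbb Q$, and is $1/2$ for almost every $\alpha$.

Wang and Yang [3] treated all means. When $R_\alpha\in\mathbb Q$, their threshold is $1$ in cases (i) and (ii) below, and $1/2$ otherwise. For each $\beta$ it is $1/2$ for almost every $\alpha$.

For $\beta=0$ and almost every $\alpha$, global well-posedness was proved for $s>5/7$ by Oh [2] and for $s>1/2$ by Wang and Yang [4]. The latter paper covers Oh's whole local range.

The negative results in these papers exclude only a $C^2$ or $C^3$ solution map. They leave existence, uniqueness and continuous dependence open below the thresholds.

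### New results

A *limit solution* in $\mathcal H^s_\beta$, $s\ge0$, is a limit of smooth solutions with mean $\beta$, in $C([-T,T];H^s)$ for every $T$. It solves (1) in distributions and conserves $\int (u^2+v^2)$.

**Theorem 1 (non-uniqueness).** *Assume one of the following:*

- *(i) $\alpha<4$, $R_\alpha\in\mathbb Q$ and $\beta=0$;*
- *(ii) $\alpha=4$ and $\beta=3n_0^2$ for an integer $n_0\ge0$;*
- *(iii) $\beta$ is arbitrary and $\alpha$ lies in a certain uncountable dense set $E_\beta\subset(0,4)$.*

*Let $0\le s<1$. For a dense set of data $w_0\in\mathcal H^s_\beta$ and every $T>0$, there is a continuum of limit solutions with datum $w_0$ that are pairwise distinct on $[0,T]$. They belong to $C(\mathbb R;H^\sigma)\cap C([0,T_0];C^\sigma)$ for all $\sigma\in(0,1)$, where $T_0=T_0(w_0)>0$.*

Thus, for any real $s<1$, the solution map has no continuous extension to any nonempty open subset of $\mathcal H^s_\beta$, even with values in distributions. The range is sharp, since uniqueness holds in $H^1$.

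**Theorem 2 (global well-posedness below $1/2$).** *Let $\alpha<4$. Assume either that*

- *(a) $\beta$ is arbitrary and $\alpha$ lies outside a null set depending on $\beta$, or that*
- *(b) $R_\alpha\in\mathbb Q$ and $\beta\ne0$.*

*For $s>2/5$, each datum in $\mathcal H^s_\beta$ has exactly one limit solution. The solution map is continuous into $C([-T,T];H^s)$ for every $T$.*

For example, at $\alpha=3$ uniqueness fails for every $s<1$ when the mean is zero. Any nonzero mean restores global well-posedness for $s>2/5$. We do not claim that $2/5$ is optimal.

**Proposition 3 (existence).** *Let $\alpha\in(0,4]\setminus\{1\}$ and $s\ge0$. Smooth solutions satisfy*
$$\|w(t)\|_{H^s}\le Ce^{C|t|}\|w(0)\|_{H^s},\qquad C=C(\alpha,s,\|w(0)\|_{L^2}).$$
*Smooth solutions with data in a compact subset of $H^s$ are precompact in $C([-T,T];H^s)$. In particular, every datum in $\mathcal H^s_\beta$ has a global limit solution.*

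### The mechanism

We place resonant triads at lacunary frequencies $N_j$, each near the stable manifold of a saddle. If triad $j+1$ leaves its saddle, it shifts the mean of $u$, as felt by lower frequencies, by about $N_{j+1}^{-4}$. The shift has a definite sign, so it pushes triad $j$ off its stable manifold. An error therefore descends from infinite frequency in arbitrarily short time.

This is an error cascade in the sense of Lorenz [10]. Coiculescu and Palasek [11] used lacunary data, with a different mechanism, to prove non-uniqueness for Navier–Stokes. For KdV, the convex integration solutions of [12] lie below $L^2$.

We also use modified energies [2, 5], with different weights on $u$ and $v$ as in [6], and differentiation by parts [7], applied to (1) in [8]. The separate treatment of actions and phases in Section 4 follows an idea of [9].

Throughout, $\|\cdot\|$ is the $\ell^2$ norm of the Fourier coefficients, and $\Pi$ denotes a sharp Fourier projection.

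## 2. Proof of Proposition 3

Let $m>0$ be even and nondecreasing on $[0,\infty)$, with $|m^{(i)}(\xi)|\lesssim\langle\xi\rangle^{-i}m(\xi)$ for $i=1,2$. Set
$$\psi(\xi)=\xi m(\xi),\qquad m_1(\xi)=c_1m(c_1\xi)+c_2m(c_2\xi),\qquad g_n(k)=\frac{\psi(k+n)-\psi(k)}n .$$
Since $c_1+c_2=1$ and $c_1\ge|c_2|$, we have $m_1\sim m$. The energy $E_2=\sum m_1(n)|\hat u_n|^2+\sum m(k)|\hat v_k|^2$ satisfies
$$\dot E_2=i\sum_{n+k+l=0,\ n\ne0}n\,(m_1(n)-g_n(k))\,\hat u_n\hat v_k\hat v_l .$$
The linear phase of this monomial is $\Omega_0=-3\alpha n(k+c_1n)(k+c_2n)$. By the choice of $m_1$,
$$g_n(-c_1n)=g_n(-c_2n)=m_1(n),\qquad g_n'(-n/2)=0 .$$

Put $\sigma=n(m_1(n)-g_n(k))/\Omega_0$, with $\sigma=0$ where $\Omega_0=0$, and let $N=\max(|n|,|k|,|l|)$. Then
$$|\sigma|\lesssim m(N)N^{-2}.$$
If $|\Omega_0|\gtrsim|n|N^2$, this follows from $|g_n|\lesssim m(N)$. Otherwise $k$ is near a root $-c_in$ and all three frequencies are comparable. There $|g_n^{(i)}|\lesssim m(N)N^{-i}$, and the bound follows from Taylor's formula, used to second order if $\alpha=4$.

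Let $E_3=-\sum\sigma\hat u_n\hat v_k\hat v_l$. By Bernstein's inequality and conservation of $\|w\|$,
$$|E_3|\le C\|w\|\sum_{N\text{ dyadic}}m(N)N^{-3/2}\|\Pi_{\sim N}w\|^2\le\tfrac12E_2(t)+C'E_2(0).$$
The cubic terms cancel in $\frac d{dt}(E_2+E_3)$. With $W=|\hat u|+|\hat v|$, the quartic terms are bounded by
$$C\sum_{k_1,k_2}\frac{m(|k_1|+|k_2|)}{1+|k_1|+|k_2|}\,W(k_1)W(k_2)\,(W*W)(k_1+k_2).$$
Put a factor $m^{1/2}$ on each of the two largest of $k_1,k_2,k_1+k_2$. Use $W*W\le\|W\|^2$ or $m^{1/2}(W*W)\lesssim\|m^{1/2}W\|\,\|W\|$, and then Hilbert's inequality. This gives the bound $C\|w\|^2E_2$. Hence $E_2(t)\le Ce^{C|t|}E_2(0)$.

The choice $m=\langle\xi\rangle^{2s}$ gives the $H^s$ bound. In particular, classical local smooth solutions are global. The weights $\langle\xi\rangle^{2s}(1+\xi^2)/(K^2+\xi^2)$ satisfy our assumptions uniformly in $K\ge1$. They show that $\|\Pi_{>K}w(t)\|_{H^s}\to0$ uniformly for bounded times and compact sets of data. Each Fourier coefficient is uniformly Lipschitz in time, so Arzelà–Ascoli gives precompactness. ∎

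## 3. Reduction to nearly resonant triads

From now on we subtract $\beta$ from $u$. Then $u$ has mean zero and the second equation gains the term $\beta v_x$.

A *mode* is $a=(\mathrm u,k)$ with $k\ne0$, or $a=(\mathrm v,k)$. Write $k_a=k$, and let $\omega_a=k^3$ or $\alpha k^3-\beta k$ respectively. The conjugate mode $\bar a$ has frequency $-k$. Let $w_a$ be the Fourier coefficient, and put $z_a=e^{-i\omega_at}w_a$.

A *triad* consists of one u-mode and two v-modes whose frequencies $n,k,l$ sum to zero. Its size is $N=\max(\langle n\rangle,\langle k\rangle,\langle l\rangle)$. Its phase is the sum of the three $\omega_a$:
$$\Omega=n\big[\beta-3\alpha(k+c_1n)(k+c_2n)\big].\tag{2}$$
The system becomes $\dot z=\mathcal Q(z,z)$, where
$$\mathcal Q(f,g)_a=-\frac{ik_a}2\sum_{(b,c):\ \{\bar a,b,c\}\text{ a triad}}e^{i\Omega t}f_bg_c .$$

Fix a small $\delta=\delta(\alpha,\beta)>0$. Call a triad *unbalanced* if one of its modes has $\langle k_a\rangle\le\delta N$. Then $|\Omega|\sim|n|N^2$. By (2), the number of balanced triads of size $\sim N$ that contain a given mode and have $|\Omega|\le X$ is
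$$O(1+X/N^2)\quad(\alpha<4),\qquad O(1+(X/N)^{1/2})\quad(\alpha=4).$$

If $\alpha<4$, put $\kappa=0$ and fix $\theta\in[0,1]$. If $\alpha=4$, put $\kappa=1/2$ and $\theta=1$. Divide the triads into three classes:

- class 1, where $|\Omega|\ge\delta N^2$;
- class R, where $|\Omega|<\delta N^{2-\theta}$;
- class 2, the rest.

All unbalanced triads lie in class 1. Write $\mathcal Q=\mathcal Q_1+\mathcal Q_2+\mathcal R$ accordingly.

By the count above, a mode of frequency $\sim N$ lies in $O(1)$ triads of class R and $O(N^\kappa)$ triads of class 2. Sums over the balanced triads containing it obey
$$\sum_{\text{class }2}\frac{N^2}{|\Omega|}\lesssim N^\theta,\qquad\sum_{\text{class }1}\frac{N^2}{|\Omega|}\lesssim N^\kappa\log 2N,\qquad\sum_{\text{class }1}\frac{N^4}{\Omega^2}\lesssim N^\kappa.\tag{3}$$

Fix $s\in(0,1)$. We consider multilinear Fourier operators whose output frequency is the sum of the input frequencies. Such an operator *gains $\gamma$* if
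$$\|\mathcal P(f_1,\dots,f_d)\|_{H^\gamma}\lesssim\|f_i\|\prod_{i'\ne i}\|f_{i'}\|_{H^s}\quad\text{for each }i,$$
uniformly in time, and with the coefficients replaced by their absolute values. A polynomial map gains $\gamma$ if it is a finite sum of such operators. On bounded subsets of $H^s$ it then satisfies
$$\|D\mathcal P(z)F\|_{H^\gamma}\lesssim\|F\|,\qquad\|\rho\,\mathcal P(z)\|_{H^\gamma}\lesssim\|\rho z\|\tag{4}$$
for any Fourier weight with $\rho(k+l)\lesssim\rho(k)+\rho(l)$. In particular $\mathcal P(z)$ is bounded in $H^{s+\gamma}$. The gain is preserved if we substitute for $z$ a polynomial that gains $0$.

**Lemma 4.** *There are polynomial maps $\mathcal N,\mathcal E$, independent of $s$, that gain every $\gamma$ with*
$$0<\gamma<\min(\tfrac12,\ s-\kappa,\ 2s-\theta)$$
*and have the following property. If $z$ is smooth and $\dot z=\mathcal Q(z,z)+F$, then $Z=z-\mathcal N(z)$ satisfies*
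$$\dot Z=\mathcal R(Z,Z)+\mathcal E(z)+F-D\mathcal N(z)F.\tag{5}$$
*On a prescribed ball of $H^s$, we may also arrange that $\mathcal N$ has Lipschitz constant at most $1/2$ in $L^2$.*

*Proof.* By the chain rule it suffices to derive the identity for $F=0$. For $i=1,2$, obtain $\mathcal N_i$ from $\mathcal Q_i$ by dividing each term by $i\Omega$. Put $z'=z-\mathcal N_1(z,z)$. Then
$$\dot z'=(\mathcal Q_2+\mathcal R)(z,z)+\mathcal C(z),\qquad\mathcal C(z)=-2\mathcal N_1(z,\mathcal Q(z,z)).$$
The squares of the coefficients of $\mathcal N_1$ at output $a$ sum to $O(\langle k_a\rangle^{\kappa-2})$. By Cauchy–Schwarz, $\mathcal N_1$ gains $1-\kappa/2$.

A term of $\mathcal C$ has output $a$, outer input $b$, and two inner inputs that produce an intermediate mode $c$. Its coefficient is $O(\Lambda(a,b))$, where $\Lambda(a,b)=|k_ak_c/\Omega|$. Call the term *exceptional* if $b$ is a u-mode and $\langle k_b\rangle\le\delta|k_a|$.

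**Step 1: non-exceptional terms.** The inner convolution is bounded. It is $O(\langle k_c\rangle^{-s})$ if both inner inputs lie in $H^s$. So it suffices to bound the matrix
$$\langle k_a\rangle^\gamma\Lambda(a,b)\big(\langle k_b\rangle^{-s}+\langle k_c\rangle^{-s}\big)$$
on $\ell^2$. For balanced triads, Schur's test and (3) do this when $\gamma<s-\kappa$. For the remaining triads $\Lambda\lesssim1/N$, so the matrix is Hilbert–Schmidt when $\gamma<\min(s,1/2)$.

**Step 2: exceptional terms.** The output is $(\mathrm v,k)$ and the inputs are $(\mathrm u,p),(\mathrm u,q),(\mathrm v,k')$, with $\langle p\rangle\le\delta|k|$. The coefficient is $O(1/|p|)$, which is square summable in $p$. Put $m=p+q=k-k'$ and $M=|k|+|m|$. The total phase is $\Phi=m\Psi$, where
$$\Psi=-3\alpha(k-c_1m)(k-c_2m)-3pm+3p^2+\beta .$$

*Suppose $m=0$.* The coefficient is a constant times
$$\frac{k(k-p)}{p\,[3\alpha k(k-p)+(\alpha-1)p^2-\beta]}=\frac1{3\alpha p}+O(|k|^{-1}).$$
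The leading term cancels between $p$ and $-p$. The remainder gains $1$.

*Suppose $m\ne0$ and $|\Phi|\le\delta M^2$.* Then $k=c_im+O(\sqrt\delta M)$ for some $i$. Hence $k,k',q,m$ all have size $\sim M$, and $|\Psi|\lesssim M$. For fixed $k,p$ this leaves $O(M^\kappa)$ values of $m$. Indeed, $\Psi$ is quadratic in $m$ with leading coefficient $1-\alpha$, and $|\partial_m\Psi|\sim M$ in this region if $\alpha<4$. By Cauchy–Schwarz these terms gain $s-\kappa/2$.

*Suppose $|\Phi|>\delta M^2$.* Divide these terms by $i\Phi$ to define a cubic map $\mathcal N_3$. Fix $p$ and a dyadic range of $M$. We claim that $1/|\Phi|$, as a matrix in $(k,k')$ or in $(k,q)$, has operator norm $O(M^{-3/2})$.

- Where $|m|\le\delta M$, we have $|\Phi|\sim|m|M^2$, and the Hilbert–Schmidt norm gives the claim.
- Elsewhere $|\Phi|\sim M|\Psi|$ and $|\Psi|\gtrsim M$. With any one of $k,k',q$ fixed, $\Psi$ is quadratic with leading coefficient $1-\alpha$ or $-3\alpha$. So $\sum1/|\Psi|\lesssim M^{-1/2}$, and Schur's test gives the claim.

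Thus $\mathcal N_3$ gains any exponent below $3/2$. Now use $|\dot z_e|\lesssim|k_e|\|z\|^2$. A time derivative on an inner input costs a factor $M$. A derivative on the outer input also costs $M$, after summing in $p$. So the resulting quartic terms gain any exponent below $1/2$.

We have shown that $\mathcal C(z)-\frac d{dt}\mathcal N_3(z)$ gains $\gamma$.

**Step 3: conclusion.** Set $\mathcal N(z)=\mathcal N_1(z,z)+\mathcal N_2(z',z')+\mathcal N_3(z)$. Then (5) holds with
$$\mathcal E=\Big(\mathcal C-\frac d{dt}\mathcal N_3\Big)+\mathcal Q_2\big(z+z',\mathcal N_1(z,z)\big)-2\mathcal N_2(z',\dot z')+\mathcal R\big(z+Z,\mathcal N(z)\big).$$
For inputs at frequency $\sim N$, the counts above give
$$\|\mathcal Q_2(f,g)\|\lesssim N^{1+\kappa/2}\|f\|\|g\|,\quad\|\mathcal N_2(f,g)\|\lesssim N^{\theta-1}\|f\|\|g\|_{\ell^\infty},\quad\|\mathcal R(f,g)\|\lesssim N\|f\|\|g\|_{\ell^\infty}.\tag{6}$$
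Therefore $\mathcal N_2(z',z')$ gains $1-\theta+s$. The second term of $\mathcal E$ gains $s-\kappa$, and the fourth gains $\min(s-\kappa/2,\,2s-\theta)$.

For the third term, note that $\sum_b\Lambda(a,b)^2\lesssim\langle k_a\rangle^\kappa$. So the polynomial $\dot z'$ has $\ell^\infty$ norm $O(N^{1-s}+N^{\kappa/2})$ at frequency $N$, when one input is in $L^2$ and the others are in $H^s$. There is a further factor $N^{-s}$ if all inputs are in $H^s$. By (6), the third term gains any exponent below $\min(2s-\theta,\,s-\kappa/2)$.

For the last assertion, replace $\mathcal N$ by $\Pi_{>N_*}\mathcal N$ with $N_*$ large. This changes $\mathcal E$ only at bounded output frequencies. ∎

With $\theta=1$, (5) and (6) give an $L^2$ Lipschitz estimate for solutions bounded in $H^1$. This recovers uniqueness of limit solutions for $s\ge1$, for all parameters.

## 4. Proof of Theorem 2

Take $\theta=3/5$. We first check two properties of all sufficiently large class R triads. For every $\epsilon>0$,
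$$|\Omega|\gtrsim N^{1-\epsilon},\qquad\text{and}\qquad|\Omega-\Omega'|\gtrsim N^{1-\epsilon}\ \text{ for distinct triads sharing a mode.}\tag{7}$$

By (2), the v-frequencies of such a triad are $-c_in+O(N^{-3/5})$, so $n$ determines the triad. In case (b) they equal $-c_in$ exactly, and $\Omega=\beta n$. Two distinct triads sharing the v-frequency $k$ have $\{n,n'\}=\{-k/c_1,-k/c_2\}$. This gives (7).

In case (a), write $\Omega/n=n^2+\beta-\alpha(k^2-kl+l^2)$. The set of $\alpha$ with $|\Omega/n|\le N^{-\epsilon}$ has measure $O(N^{-2-\epsilon})$. Borel–Cantelli gives the first bound.

If two distinct triads share a mode, there is an integer $q\sim N$ such that $qr$ and $qr^2$ are both within $O(q^{-3/5})$ of integers, where $r=c_1/c_2$. Kubilius' theorem (see [13]) says that for almost every $r$ and every $\epsilon>0$, only finitely many $q$ have both distances below $q^{-1/2-\epsilon}$. The map $\alpha\mapsto r$ is a local diffeomorphism. So the second condition in (7) is vacuous for almost every $\alpha$.

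Now fix $s\in(2/5,1/2)$, $\gamma=1/5$, and a small $\epsilon$. Lemma 4 applies. Move the finitely many small class R triads into $\mathcal E$.

Call a polynomial *local* if each monomial involves only comparable frequencies and each mode occurs in $O(1)$ monomials. A local polynomial of degree $d$ with coefficients $O(N^{\mu})$ gains $(d-1)s-\mu$.

Differentiate $\mathcal R(Z,Z)$ by parts in time. By (7), the boundary term is local with coefficients $O(N^\epsilon)$. The new cubic terms are local with coefficients $O(N^{1+\epsilon})$.

Cubic terms built from a triad and its conjugate have the form $ic_{ab}|Z_b|^2Z_a$ with $c_{ab}$ real. All others have phase $\Omega-\Omega'$, and we differentiate them by parts again. This gives cubic boundary terms with coefficients $O(N^{2\epsilon})$ and quartic terms with coefficients $O(N^{1+2\epsilon})$.

The quartic terms gain $3s-1-2\epsilon\ge\gamma$. The boundary terms, and all terms containing $\mathcal E$, also gain $\gamma$. Let $X$ be $Z$ minus the boundary terms. Replacing $Z$ by $X$ in the remaining cubic terms produces local terms of degree at least four, which again gain $\gamma$. Hence
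$$\dot X_a=i\Big(\sum_bc_{ab}I_b\Big)X_a+\tilde{\mathcal E}_a(z),\qquad I_b=|X_b|^2,\tag{8}$$
where $X-z$ and $\tilde{\mathcal E}$ gain $\gamma$.

Take two smooth solutions bounded in $H^s$ on $[-T,T]$, and let $\Delta$ denote their difference. We have $\dot I_a=2\operatorname{Re}(\bar X_a\tilde{\mathcal E}_a)$, with $|X_a|\lesssim\langle k_a\rangle^{-s}$ and $|\tilde{\mathcal E}_a|\lesssim\langle k_a\rangle^{-s-\gamma}$. Therefore
$$\|\langle k\rangle^{s+\gamma}\Delta\dot I\|\lesssim\|\Delta z\|.$$
Since the $c_{ab}$ are real, (8) gives
$$\Big|\frac d{dt}\|\Delta X\|\Big|\lesssim\|\langle k\rangle^{1+\epsilon-s}\Delta I\|+\|\Delta z\|.$$
Here $1+\epsilon-s\le s+\gamma$, because $s>2/5$. For large $N_*$, the quantity
$$\|\Delta X\|+\|\langle k\rangle^{s+\gamma}\Delta I\|+\|\Pi_{\le N_*}\Delta z\|$$
controls $\|\Delta z\|$. Gronwall's inequality now yields
$$\|\Delta w(t)\|\lesssim\|\Delta w(0)\|_{H^{1/5}}.$$
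So limit solutions are unique for every $s>2/5$. Existence and continuous dependence follow from the compactness in Proposition 3. ∎

## 5. Proof of Theorem 1

Take $\theta=1$. Choose primes $N_j\in[2^{2^{j^2}},2\cdot2^{2^{j^2}}]$ and set
$$\lambda_j=2^{j^4},\qquad t_j=10\lambda_j^{-1}\log N_{j+1}.$$
As $j\to\infty$,
$$N_{j-1}=N_j^{o(1)},\qquad\lambda_{j+1}=N_j^{o(1)},\qquad\lambda_{j-1}/\lambda_j\to0,\qquad\lambda_jt_{j+1}\to0.\tag{9}$$

### 5.1 The triads

For each large $j$ we choose a triad $\mathsf T_j$. Let $S_j$ consist of its modes and their conjugates. A *neighbour* is any other class R triad meeting $S_j$, where conjugate triads are identified. We require:

- **(T1)** $|\Omega(\mathsf T_j)|\le N_j^{-1}$. The absolute frequencies $K_0=K_1+K_2$ are comparable, at least $N_j$, and of size $N_j^{1+o(1)}$.
- **(T2)** Each neighbour has exactly one mode in $S_j$, and it is not that neighbour's highest mode. Different neighbours have no common or conjugate modes outside $S_j$.
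- **(T3)** The frequencies of $\mathsf T_j$ and its neighbours are within $O(1)$ of $N_j\mathbb Z$.

*Case (i).* Write $c_1:c_2=P:Q$ with coprime integers $P>|Q|\ge1$. The large class R triads are those with v-frequencies $Pg,Qg$, $g\in\mathbb Z$. Take $g=N_j$. A neighbour exists only if $|Q|=1$, and then it is given by $g=PN_j$.

*Case (ii).* Here $\Omega=-3n[(k-l)^2-n_0^2]$. The large class R triads have v-frequencies $g,g+n_0$. Take $g=N_j$. The neighbours are $g=N_j\pm n_0$ if $n_0>0$, and there are none if $n_0=0$.

*Case (iii).* The triad with v-frequencies $PN_j,QN_j$ has zero phase when
$$\alpha=\alpha_j=\frac{(P+Q)^2+\beta N_j^{-2}}{P^2-PQ+Q^2}.$$
Start inside any compact interval in $(0,4)\setminus\{1/4,1\}$. The map $x\mapsto(1+x)^2/(1-x+x^2)$ is a diffeomorphism from $(-1,1)$ onto $(0,4)$.

Given a closed interval $I_{j-1}$ of length $N_{j-1}^{-5}$, choose a prime $P\sim N_{j-1}^6$. Choose $Q$ with $|Q|<P$ so that the closed interval $I_j$ of length $N_j^{-5}$ centred at $\alpha_j$ lies in $I_{j-1}$. There are at least two disjoint choices. The points of all the resulting intersections $\bigcap I_j$ form an uncountable dense set $E_\beta$, and (T1) holds for them.

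Here $|Q|\sim P=N_j^{o(1)}$. By (2), a neighbour would force $N_jP^2/Q$ or $N_jQ^2/P$ to lie within $O(1/N_j)$ of an integer. Both are at distance at least $1/P$ from $\mathbb Z$, so there are no neighbours.

In all three cases $\alpha\ne1/4$.

Let $z_0,z_1,z_2$ be the coefficients of the modes of $S_j$ with frequencies $K_0,K_1,K_2$. Define their *amplitudes* $A=(A_0,A_1,A_2)$ by
$$z_0=\frac{i\lambda_jA_0}{\sqrt{K_1K_2}},\qquad z_1=\frac{\lambda_jA_1}{\sqrt{K_0'K_2}},\qquad z_2=\frac{\lambda_jA_2}{\sqrt{K_0'K_1}}.$$
Here $K_0'=K_0$, except in the *degenerate case* $\alpha=4$, $\beta=0$. In that case modes 1 and 2 coincide, $A_1=A_2$, and $K_0'=K_0/2$.

A prime will denote $d/d\tau$, where $\tau=\lambda_jt$. An isolated triad with zero phase obeys
$$A'=G(A):=(-A_1A_2,\ A_0\bar A_2,\ A_0\bar A_1).$$
This flow conserves $|A_0|^2+|A_i|^2$ for $i=1,2$, and also $\mathsf H(A)=\operatorname{Im}(\bar A_0A_1A_2)$.

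### 5.2 Confinement

Fix a pair $w_*$ of real trigonometric polynomials whose first component has mean zero. An *admissible datum* is $w_*$ plus a real function supported on $S=\bigcup_{j=j_0}^JS_j$, with amplitudes $|A^j(0)|\le2$. Here $j_0$ is large.

For every $\sigma<1$, the admissible data lie in one compact subset of $H^\sigma$, and they tend to $w_*$ as $j_0\to\infty$. All constants and $o(1)$ terms below are uniform in $j_0$, $J$ and the admissible datum.

By Proposition 3, the solutions are bounded in each $H^\sigma$, $\sigma<1$, on $[0,1]$. Apply Lemma 4, with Lipschitz constant $1/2$ on a sufficiently large ball of $H^{9/10}$. Taking $s$ near $1$, we may use any gain $\gamma<1/2$. In particular $\mathcal N(z)$ and $\mathcal E(z)$ are bounded in $H^\sigma$ for all $\sigma<3/2$.

Define $A^j(t)$ to be the amplitudes of $Z(t)-Z(0)+z(0)$ on $S_j$. They differ from the amplitudes of $z$ and of $Z$ by at most $N_j^{-1/2+o(1)}$.

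**Lemma 5.** *There is $T_0=T_0(w_*)\in(0,1]$ such that on $[0,T_0]$ the function $\Pi_{S^c}w$ is bounded in $H^\sigma$ for every $\sigma<3/2$, and*
$$(A^j)'=G(A^j)+O(N_j^{-1/3}),\qquad|A^j|\lesssim1.\tag{10}$$

*Proof.* By (T2), $Z^\perp=\Pi_{S^c}Z$ satisfies
$$\dot Z^\perp=\Pi_{S^c}\big[2\mathcal R(\Pi_SZ,Z^\perp)+\mathcal R(Z^\perp,Z^\perp)+\mathcal E(z)\big].$$
Consider a neighbour with positive frequencies $k_a=k_b+k_c$ and $b\in S$. Its contribution to the first term is
$$\dot Z_a=-ik_ae^{i\Omega t}Z_bZ_c,\qquad\dot Z_c=-ik_ce^{-i\Omega t}\bar Z_bZ_a .$$
This preserves $|Z_a|^2/k_a+|Z_c|^2/k_c$. The pairs $(a,c)$ are disjoint and $k_a\sim k_c$. So $H^\sigma$ has an equivalent weighted norm $\|\cdot\|_{\sigma,*}$ in which the first term is skew-adjoint. By (6),
$$\frac d{dt}\|Z^\perp\|_{\sigma,*}\lesssim1+\|Z^\perp\|_{H^1}\|Z^\perp\|_{\sigma,*}.$$
The case $\sigma=1$ determines $T_0$. Gronwall's inequality then handles every $\sigma<3/2$.

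We already know $|A^j|\le N_j^{o(1)}$. Restrict (5) to $S_j$. The error $\mathcal E$, the neighbours, the phase of $\mathsf T_j$, and the shift $z(0)-Z(0)$ each contribute at most $N_j^{-1/2+o(1)}$ to $(A^j)'$. Hence $|A_0|^2+|A_i|^2$ changes by $O(N_j^{-1/4})$ on $[0,T_0]$. This proves (10). ∎

In particular,
$$\sum_a\langle k_a\rangle^\sigma|w_a(t)|\lesssim_\sigma1\qquad(\sigma<1,\ 0\le t\le T_0).\tag{11}$$

**Lemma 6.** *For each $M\ge1$, let $\rho(k)=(1+\operatorname{dist}(k,N_j\mathbb Z))^M$. Then $\|\rho w\|\le C_MN_j^{o(1)}$ on $[0,T_0]$.*

*Proof.* The bound holds initially by (9) and (T3). By (4), $\|\rho Z\|\lesssim\|\rho z\|$. Splitting at a large fixed frequency and absorbing the high part of $\mathcal N$, we also get $\|\rho z\|\lesssim1+\|\rho Z\|$.

In $\|\rho\mathcal R(Z,Z)\|$, the triads disjoint from $S$ contribute $O(\|Z^\perp\|_{H^1}\|\rho Z\|)$. There are $O(1)$ triads meeting $S_i$, and each contributes $N_i^{-1+o(1)}$ times the weight. That weight is $N_j^{o(1)}$ for $i<j$, is $O(1)$ for $i=j$ by (T3), and is at most $N_j^M$ for $i>j$. Thus
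$$\frac d{dt}\|\rho Z\|\lesssim\|\rho Z\|+N_j^{o(1)},$$
and Gronwall's inequality applies. ∎

### 5.3 A high triad acts as a mean

Call an admissible datum *normalized* if $|A_0^j|^2+|A_i^j|^2=1+O(N_j^{-1/8})$ for $i=1,2$ and all $j$. By (10), this persists on $[0,T_0]$.

**Lemma 7.** *Consider a normalized datum and a level $j_0<j\le J$. Put $N=N_j$, $L=N^\epsilon$ and $\bar\mu_j=\lambda_j^2K_0^{-4}$, where $\epsilon>0$ is a small absolute constant. On $[0,T_0]$ there is a real trigonometric polynomial $\tilde w=(\tilde u,\tilde v)$ of degree at most $2L$, with $\tilde u$ of mean zero, that solves the system with right-hand side*
$$-\mu(t)\,(0,\tilde v_x)+O_{L^2}(N^{-17/4}).$$
*It satisfies*
$$\tilde w=\Pi_{\le L}w+(\chi/6\alpha,0)+O_{L^2}(N^{-17/4}).$$
*Here $\chi=0$ except in case (ii) with $n_0>0$, where $\chi=O(\bar\mu_j)$ has only the frequencies $\pm n_0$. Moreover*
$$\mu(t)=\bar\mu_j\big(\nu_0+\nu_1|A_1^j(t)|^2+O(N^{-1/8})\big),\tag{12}$$
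*where $|\nu_0|\lesssim1$ and $|\nu_1|\sim1$ depend only on $\alpha$ and $\mathsf T_j$.*

*Proof.* Write $(U,V)=\Pi_{\le L}w$, $h=(h_1,h_2)=\Pi_{>N/2}w$ and $g_i=\partial_x^{-1}h_i$. By Lemma 6, the part of $w$ at distance more than $L/3$ from $N\mathbb Z$ is smaller than any power of $N$. We omit errors of that size.

Then $(U,V)$ solves the system with right-hand side
$$-\partial_x\Pi_{\le L}(\tfrac12h_2^2,\ h_1h_2),\tag{13}$$
and
$$(\partial_t+\partial_x^3)g_1=-F_1,\qquad(\partial_t+\alpha\partial_x^3+\beta\partial_x)g_2=-F_2,$$
$$F_1=Vh_2+\tfrac12\Pi_{>N/2}(h_2^2),\qquad F_2=Uh_2+Vh_1+\Pi_{>N/2}(h_1h_2).$$
Let $h^\circ$ be the function supported on $S_j$ with amplitudes $A^j(t)$, including the factors $e^{i\omega_at}$. Put $g^\circ=\partial_x^{-1}h^\circ$. Lemma 5 gives
$$\|\hat h\|_{\ell^1}\le N^{-1+o(1)},\qquad\|h-h^\circ\|\le N^{-3/2+o(1)}.\tag{14}$$

Call a function of time *negligible* if it equals $\dot f_1+f_2$ with $|f_1|+|f_2|\le L^CN^{-9/2}$, for an absolute constant $C$. We apply this term to trigonometric polynomials coefficient by coefficient. The coefficients of $U,V$ are bounded and have time derivatives $O(L^3)$. So multiplication by them preserves negligibility.

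**Step 1: squares of $g_i$.** By (14),
$$\Pi_{\le2L}(g_i^2)=\Pi_{\le2L}(g_i^\circ)^2+O(N^{-9/2+o(1)}).$$
The main term is the spatial mean $M_i(t)$ of $(g_i^\circ)^2$, with one exception. In case (ii) with $n_0>0$, $(g_2^\circ)^2$ also contains a term $\chi=O(\bar\mu_j)$ at frequencies $\pm n_0$. It oscillates in time with frequency $\sim N^2$. By (10) and one integration by parts, $\chi$ is negligible, although $\chi_t$ need not be.

The coefficients of $g_2\Pi_{>N/2}(h_1h_2)$ at frequencies $0<|n|\le L$ are also negligible. Indeed, (14) lets us replace $h$ by $h^\circ$. A term then survives only in case (ii) with $n_0>0$, from the u-mode and two equal v-modes. Its time frequency is $\pm12n_0N^2+O(N)$, so one integration by parts again suffices.

**Step 2: cross terms.** Let $k+l=n$ with $|n|\le2L$ and $|k|,|l|>N/2$. Put
$$\Theta=k^3+\alpha l^3-\beta l=(1-\alpha)k^3(1+O(L/N)).$$
The equations for $g_i$ give
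$$\hat h_1(k)\hat h_2(l)=\frac d{dt}\frac{\hat h_1(k)\hat h_2(l)}{i\Theta}+\frac k\Theta\hat F_1(k)\hat h_2(l)+\frac l\Theta\hat h_1(k)\hat F_2(l).\tag{15}$$
Summed absolutely over $k$, the differentiated expression is at most $N^{-5+o(1)}$. The other two terms are at most $N^{-4+o(1)}$. Inserting a symbol of size $O(1/N)$ shows that $\Pi_{\le2L}(g_2h_1)$ and $\Pi_{\le2L}(g_1g_2)$ are negligible.

Now sum (15) with no extra symbol. The terms cubic in $h$ are at most $N^{-5+o(1)}$. In the other terms, the two high frequencies are $k+O(L)$ and $-k+O(L)$. So the factor $k^{-2}$ converts both factors $h$ into $g$, with relative error $O(L/N)$. Modulo negligible terms,
$$\Pi_{\le L}(h_1h_2)\equiv\frac1{1-\alpha}\Pi_{\le L}\big[V(g_2^2-g_1^2)-Ug_1g_2\big]\equiv\mu V,\qquad\mu:=\frac{M_2-M_1}{1-\alpha}.$$

**Step 3: the square of $h_2$.** The equation for $g_2$ gives the identity
$$3\alpha\,\partial_x(h_2^2)=\big(\partial_t+\alpha\partial_x^3+(U+\beta)\partial_x\big)(g_2^2)+2Vg_2h_1+2g_2\Pi_{>N/2}(h_1h_2).$$
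Take coefficients at $0<|n|\le L$ and use Steps 1 and 2. We obtain $\partial_x\Pi_{\le L}(h_2^2)\equiv\chi_t/3\alpha$.

**Step 4: the corrected function.** By (13), the function $(U+\chi/6\alpha,V)$ solves the system with right-hand side $-\mu(0,V_x)+\dot f_1+f_2$. Here $f_1,f_2$ are real and have mean zero, degree at most $2L$, and size at most $L^CN^{-9/2}$. Subtract $f_1$ to define $\tilde w$. For small $\epsilon$, all remaining errors are $O(N^{-17/4})$.

Finally, put $\varsigma_i=1$ for a v-mode and $\varsigma_i=-1$ for the u-mode. In all cases, including the degenerate one,
$$\mu=\frac{2\lambda_j^2}{(1-\alpha)K_0K_1K_2}\sum_{i=0}^2\frac{\varsigma_i|A_i|^2}{K_i}.$$
Use the normalization to eliminate $|A_0|^2$ and $|A_2|^2$. In terms of the signed frequencies $n,k,l$ of $\mathsf T_j$, the coefficient of $|A_1|^2$ in the sum is
$$\pm\Big(\frac1k+\frac1l-\frac1n\Big)=\mp\frac1n\Big(\frac{4\alpha-1}{\alpha-1}+o(1)\Big).$$
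Since $\alpha\ne1/4$, this proves (12). ∎

### 5.4 A quiet solution

Put $\eta_j=\lambda_j^{-2}$ and $\varepsilon_j=N_j^{-1/8}$. Consider the normalized data
$$A^j(0)=\Big(\sqrt{1-\eta_j^2},\ i\eta_j+\tfrac12\xi_j,\ i\eta_j+\tfrac12\bar\xi_j\Big),\qquad|\xi_j|\le\varepsilon_j.\tag{16}$$
Here $\xi_j$ is complex, or real in the degenerate case.

**Lemma 8.** *For some choice of $(\xi_j)_{j_0\le j\le J}$, we have $|A_1^j|\le2\eta_j$ on $[0,T_0]$ for every $j$.*

*Proof.* We use Ważewski's retraction argument. Drop the index $j$ and put $\zeta^\pm=A_1\pm\bar A_2$. Then $\zeta^+(0)=\xi$ and $\zeta^-(0)=2i\eta$. By (10),
$$(\zeta^\pm)'=\pm(\operatorname{Re}A_0)\zeta^\pm\mp i(\operatorname{Im}A_0)\zeta^\mp+O(N^{-1/3}),$$
$$|A_0'|\lesssim|\zeta^+|^2+|\zeta^-|^2+N^{-1/3},\qquad|\operatorname{Im}A_0'|\lesssim|\zeta^+||\zeta^-|+N^{-1/3}.$$
Recall that $\tau\le\lambda$. As long as $|\zeta^+|\le2\varepsilon$, a continuity argument gives
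$$|\zeta^-|\le3\eta,\qquad|A_0-1|\le\tfrac14,\qquad|\operatorname{Im}A_0|\le\varepsilon.$$
Consequently $|\zeta^+|'>0$ whenever $|\zeta^+|=\varepsilon$ during this time.

Suppose that for every $\xi$, the vector $(\zeta_j^+)_j$ reaches the boundary of $\prod_j\{|\xi_j|\le\varepsilon_j\}$ before time $T_0$. The first exit is transverse, so the exit point depends continuously on $\xi$. This gives a retraction of a convex body onto its boundary, which is impossible. So some $\xi$ has $|\zeta_j^+|\le\varepsilon_j$ on $[0,T_0]$ for all $j$, and the claim follows. ∎

Call this solution $w^0$. Let $w^1$ have the same datum, except that at the top level
$$A^J(0)=\Big(\sqrt{1-\lambda_J^{-2}},\ \lambda_J^{-1},\ \lambda_J^{-1}\Big).$$
Say that $w^1$ *fires at level $j$* if $|A_1^j|\ge\lambda_j^{-1}$ at some time in $[0,t_j]$. It fires at level $J$ by construction.

### 5.5 Firing passes to the next level

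**Lemma 9.** *Let $j_0\le j<J$. If $w^1$ fires at level $j+1$, then it fires at level $j$.*

*Proof.* Write $N,\lambda,\eta$ and $K=K_0$ for level $j$, and use a subscript $+$ for level $j+1$. Apply Lemma 7 at level $j+1$ to $w^\iota$, $\iota=0,1$. Then apply Lemma 4 to $\tilde w^\iota$, obtaining $\tilde Z^\iota$. Let $B^\iota$ be the amplitudes of $\tilde Z^\iota$ on $S_j$. They differ from the amplitudes $A^j$ of $w^\iota$ by $O(N^{-1/3})$.

Define
$$y=\tilde Z^1-\tilde Z^0,\qquad b=B^1-B^0,\qquad Y=\frac K\lambda\|\Pi_{S_j^c}y\|_{0,*},\qquad D=|b|+Y\sim\frac K\lambda\|y\|,$$
$$m^\iota=\frac K\lambda\mu^\iota,\qquad\bar m=\frac K\lambda\bar\mu_+=N_+^{-4+o(1)}.$$

**Step 1: the difference equations.** Let $\Gamma$ multiply the $i$th amplitude by $-iK_i/K$ if it belongs to a v-mode, and by $0$ otherwise. We claim that
$$(B^\iota)'=G(B^\iota)+e^\iota,\qquad|e^\iota|\le N^{-1/4},\tag{17}$$
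$$e^1-e^0=(m^1-m^0)\Gamma B^0+O\big(N^{-1/4}(D+\bar m)\big),\tag{18}$$
$$Y'\le o(1)D+C\bar m,\tag{19}$$
$$D(0)\lesssim\bar m,\qquad|b(0)|\le N^{-1/4}\bar m.\tag{20}$$

We read these off from (5). First, $\|\tilde z^1-\tilde z^0\|\sim\|y\|$. So by (4), the differences of $\mathcal N$ and of $\mathcal E$ are $O(\|y\|)$ in $H^{1/3}$.

Since $\|\tilde w^\iota\|_{H^1}\lesssim\lambda$, the forcing $F^\iota$ is $O(\lambda\bar\mu_+)$ in $L^2$. The term $D\mathcal N F^\iota$ obeys the same bound in $H^{1/3}$. Passing to amplitudes and to the time $\tau$ multiplies by $\sim K/\lambda^2$, which turns this bound into $O(\bar m)$. On $S_j$, the forcing $F^\iota$ becomes $m^\iota\Gamma B^\iota+O(N^{-1/4}\bar m)$.

The difference of the resonant terms is $\mathcal R(\tilde Z^0+\tilde Z^1,y)$. On $S_j$ the neighbours contribute at most $N^{-1/2+o(1)}\|y\|$, by Lemma 5. The phase factor of $\mathsf T_j$ is $1+O(1/N)$. This proves (18), and (17) follows as in Lemma 5.

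Off $S_j$, the term with coefficient $\Pi_{S_j}(\tilde Z^0+\tilde Z^1)$ is skew-adjoint, as in Lemma 5. All other coefficients satisfy $|k_a||\tilde Z_a^\iota|\lesssim\lambda_{j-1}=o(\lambda)$. With (6), this proves (19).

Finally, the two data agree below level $j+1$. So by Lemma 7, $\tilde z^1(0)-\tilde z^0(0)$ is $O(\bar\mu_+)$, and it is $O(N_+^{-17/4})$ on $S_j$. This proves (20).

**Step 2: a lower bound for the difference.** The equation $B'=G(B)$ has the solution
$$B^*(\tau)=(\tanh,\ i\operatorname{sech},\ i\operatorname{sech})(\tau+\tau_*),\qquad\operatorname{sech}\tau_*=\eta,\quad\tau_*>0.$$
Let $\tau_1=\delta_1\log N$, with $\delta_1>0$ small and fixed. By (16)–(20) and Gronwall's inequality,
$$|B^\iota-B^*|\le N^{-1/10},\qquad D\le N^{1/100}\bar m\qquad\text{on }[0,\tau_1].$$

We have $d\mathsf H(B)G(B)=0$. Also $d\mathsf H(B)\Gamma B=-\vartheta\operatorname{Re}(\bar B_0B_1B_2)$, where $|\vartheta|\sim1$ is the ratio of the absolute u-frequency to $K$. Put
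$$W(\tau)=-\operatorname{Re}(\bar B_0^*B_1^*B_2^*)=(\tanh\cdot\operatorname{sech}^2)(\tau+\tau_*)\sim\eta^2e^{-2\tau}.$$
Then (17), (18) and (20) give
$$\big[\mathsf H(B^1)-\mathsf H(B^0)\big](\tau_1)=\vartheta\int_0^{\tau_1}(m^1-m^0)W\,d\tau+O(N^{-1/11}\bar m).\tag{21}$$

Let $f=|A_1^{j+1}|$ for the solution $w^1$. By (12) and Lemma 8,
$$m^1-m^0=\nu_1\bar m\,\big(f^2+O(\lambda_+^{-4})\big).$$
By hypothesis, $f\ge\lambda_+^{-1}$ at some time $t\le t_{j+1}$. By (10) and the normalization, $|\dot f|\lesssim\lambda_+(f+N_+^{-1/16})$. Hence $f\ge1/(2\lambda_+)$ on a $t$-interval of length $c/\lambda_+$. By (9), this interval lies in $\{\tau\le1\}$.

Since $f^2W\ge0$ at all other times,
$$\Big|\int_0^{\tau_1}(m^1-m^0)W\,d\tau\Big|\ge\bar m\,\eta^2\big(c\lambda\lambda_+^{-3}-C\lambda_+^{-4}\big)\ge N^{-o(1)}\bar m.$$
At time $\tau_1$, the last two components of both $B^\iota$ are $O(N^{-\delta_1})$. So the left side of (21) is $O(N^{-\delta_1}|b|)$. We conclude that
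$$D(\tau_1)\ge N^{\delta_1/2}\bar m.\tag{22}$$

**Step 3: amplification.** Suppose that $w^1$ does not fire at level $j$. On $0\le\tau\le10\log N_+$, both solutions then have $A_1^j,A_2^j=O(1/\lambda)$. By (10), $B^\iota=(1,0,0)+o(1)$ there. Thus
$$b'=(0,\bar b_2,\bar b_1)+o(1)D+O(\bar m).$$
Put $X=|b_1+\bar b_2|$ and $R=|b_1-\bar b_2|+|b_0|+Y$, so that $D\sim X+R$. With (19) we get, almost everywhere,
$$X'\ge X-o(1)(X+R)-C\bar m,\qquad R'\le o(1)(X+R)+C\bar m.$$

Hence $\Xi=X-R-4C\bar m$ satisfies $\Xi'\ge\Xi/2$. Since $\Xi\le X\lesssim1$ at $\tau=10\log N_+$, it follows that
$$\Xi\le CN_+^{-5}N^{\delta_1}\le\bar m\qquad\text{on }[0,\tau_1].$$
On that interval we therefore have $X\le R+C'\bar m$ and $R'\le o(1)R+C'\bar m$. With (20), this gives $D(\tau_1)\le N^{o(1)}\bar m$, contradicting (22). ∎

### 5.6 Conclusion

By downward induction, $w^1$ fires at every level $j_0\le j\le J$. Let $\Upsilon_j(w)$ be the supremum over $[0,t_j]$ of the modulus of the amplitude of $z_1$ at level $j$. This is a continuous functional on $C([0,t_j];L^2)$. Lemmas 8 and 9 give, uniformly in $J\ge j$,
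$$\Upsilon_j(w^0)\le3\lambda_j^{-2}<\tfrac12\lambda_j^{-1}\le\Upsilon_j(w^1).\tag{23}$$

Let $J\to\infty$ along a subsequence on which every $\xi_j$ converges. The two data differ only on $S_J$. So they converge to the same datum $w_0$ in every $H^\sigma$, $\sigma<1$.

Given $T>0$, choose $j\ge j_0$ with $t_j\le T$. Let $c$ be any number between $3\lambda_j^{-2}$ and $\frac12\lambda_j^{-1}$. For each $J\ge j$, the segment joining the two data consists of admissible data, and smooth solutions depend continuously on them. By (23), some datum on the segment has a solution with $\Upsilon_j=c$.

These data also converge to $w_0$. By Proposition 3, a subsequence of their solutions converges in every $H^\sigma$, $\sigma<1$, locally uniformly in time. The limit is a limit solution with datum $w_0$ and $\Upsilon_j=c$. Different values of $c$ give solutions that differ on $[0,T]$.

The bound (11) passes to the limit. By interpolation it gives continuity in $C^\sigma$ on $[0,T_0]$ for every $\sigma\in(0,1)$. Finally, $w_0\to w_*$ in $H^s$ as $j_0\to\infty$, and the trigonometric polynomials $w_*$ are dense. This proves Theorem 1. ∎
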